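\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\begin{center}
{\LARGE Clock dependence in quantum cosmology\\[0.3em] for all factor orderings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A cosmological model with unimodular, scalar and proper time shows that the
multiple-choice problem of time cannot be solved by a factor ordering. Whenever
the reciprocal rates of three clocks are linearly dependent, every linear
quantization rule with discrete levels gives clock-dependent spectra of
conserved momenta. The discrepancy is bounded from below by a level spacing
times a squared fluctuation. If the reciprocal rates are independent, an
ordering with identical levels exists, so that three is the smallest number of
clocks with this obstruction. In a solvable sector with typical volume
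$\bar{V}$, the discrepancy per level is at least
$\hbar^2/(4(1+\bar{V})^2)$, for any $\hbar$ and any number of levels. Weyl
ordering attains this bound asymptotically. Previously reported ordering terms
of first order in $\hbar$ do not affect these spectra, while the second-order
effect found here cannot be removed.
\end{abstract}

\section{Introduction}

A Hamiltonian constraint can be turned into an evolution equation by solving it
for the momentum of an internal time. Different internal times lead to different
Hamiltonians, and their quantizations need not agree. This is the
multiple-choice problem \cite{Kuchar,Isham}. Each of the Hamiltonians also has
factor-ordering ambiguities, and one may hope that a suitable ordering rule
would bring all of them into agreement.

Bojowald and Halnon \cite{BH} studied this issue for a flat universe with a
scalar field and a cosmological constant. They found that scalar, unimodular
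and proper time call for differently ordered constraints, which differ by terms
$i\hbar\hat{H}$ in the Hubble parameter, and concluded that covariance is
broken. Their analysis is of first order in $\hbar$ and refers to specific
orderings. It leaves open whether the difference survives in spectra, and
whether another ordering could avoid it.

Other work has identified further kinds of clock dependence. Ma\l kiewicz
\cite{Malkiewicz} showed that evolving quantities depend on the clock even if
the quantization of Dirac observables is held fixed. Gielen and
Men\'endez-Pidal \cite{GM1,GM2}, extending \cite{GD}, showed that unitarity
for different clocks requires different boundary conditions, for a chosen
ordering. Bojowald and Tsobanjan \cite{BT1,BT2} derived strong restrictions on
constraint operators that can be deparameterized algebraically. In the opposite
direction, explicit clock changes exist if one starts from a single constraint
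operator with suitable clocks \cite{HV,DHT}. To our knowledge, none of these
results compares the spectra of Dirac observables for all orderings at once.

We make this comparison here, in the model of \cite{BH} with proper time
supplied by dust. An ordering will be any linear assignment of symmetric
operators that leaves functions of the volume unchanged. It may be non-local,
it may depend on $\hbar$ in any way, and it may be tailored to the model. We
first show that the three times of \cite{BH}, taken by themselves, can be given
identical levels by one such ordering. We then add the sums of proper time with
each of the other two and prove that no ordering works any longer. The main
results are the general inequality (\ref{Main}), the resulting classification
of triples of clocks in Sec.~\ref{s:Class}, and the explicit bound
(\ref{Explicit}), whose constant is optimal. The two inequalities involve no
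semiclassical expansion.

The proof combines two estimates that point in opposite directions. One is Ky
Fan's inequality for sums of eigenvalues \cite{Fan}. The other is a case of
Jensen's trace inequality \cite{HP}, for which we derive a remainder term. Both
need discrete levels, and our spectral statements therefore concern
recollapsing universes.

\section{The model}

We use the volume $V>0$ and the Hubble parameter $H$ of \cite{BH}, with
$\{H,V\}=1$. The cosmological constant $\Lambda$ is the momentum of unimodular
time $T$. The free scalar field is described by $p=p_{\phi}^2$ and
$q=\phi/(2p_{\phi})$, as in Sec.~3.3 of \cite{BH}. We make proper time $\tau$
a phase-space variable by adding dust with energy $\mu$ \cite{BK}. The constraint
is
\begin{equation} \label{C}
 C(P)=VH^2-\Lambda V-\mu-\frac{p}{V}=0\,,\qquad P=(\Lambda,\mu,p)\,.
\end{equation}
For $\mu=0$ it is the constraint of \cite{BH} up to an overall sign. We allow
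both signs of $p$; negative values describe a stiff fluid with negative energy
density. The components of $P$ are commuting Dirac observables.

Along the flow of $-C$ we have $\dot{T}=V$, $\dot{\tau}=1$ and $\dot{q}=1/V$.
A constant vector $e$ defines a clock $t=e\cdot(T,\tau,q)$ with rate
\begin{equation}
 N=e\cdot(V,1,1/V)\,,
\end{equation}
which we require to be positive. The momenta that commute with $t$ are those
that are constant along the lines $P+ue$. Since
\begin{equation} \label{Line}
 C(P+ue)=C(P)-uN\,,
\end{equation}
solving the constraint on such a line gives $u=C(P)/N$. Up to a sign convention
and an additive constant, this function is the Hamiltonian for the time $t$.

We will mainly be concerned with $\tau$ and the two clocks
\begin{equation}
 t_a=\tau+T\,,\qquad t_b=\tau+q\,,
\end{equation}
where volume is measured in units of an arbitrary reference value. They have
$e_a=(1,1,0)$ and $e_b=(0,1,1)$, and rates $N_a=1+V$ and $N_b=1+1/V$. Their
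reciprocal rates $s_i=1/N_i$ obey
\begin{equation} \label{Partition}
 s_a+s_b=\frac{1}{1+V}+\frac{V}{1+V}=1\,.
\end{equation}
The proper-time Hamiltonian is therefore the sum of the other two.

\section{Deparameterization}

\subsection{Orderings and levels}

An {\em ordering} is a real-linear map $Q$ from classical functions to
symmetric operators on a common dense domain ${\cal D}$, such that
$Q(f(V))=f(\hat{V})$. It has to be defined only on the span of the functions
that we use. Unless stated otherwise, the Hilbert space is
$L^2(\mathbb{R}_+,{\rm d}V)$, with ${\cal D}=C_c^{\infty}(\mathbb{R}_+)$ and
$\hat{H}=i\hbar\partial_V$.

The clock with rate $N$ has the Hamiltonian
\begin{equation}
 K_N(P)=Q(C(P)/N)\,,\qquad K_N(P+ue)=K_N(P)-u\,.
\end{equation}
It allows the momenta $P+ue$ if $u$ is in the spectrum of $K_N(P)$. We label
the lowest of these values by
\begin{equation} \label{lambda}
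 \lambda_n=\inf_{E\subset{\cal D},\;\dim E=n}\;\max_{0\neq\psi\in E}
 \frac{\langle\psi,K_N(P)\psi\rangle}{\langle\psi,\psi\rangle}\,.
\end{equation}
If $K_N(P)$ is bounded below, the min-max principle \cite{RS} identifies these
numbers with the eigenvalues of its Friedrichs extension below the essential
spectrum, followed by the bottom of the essential spectrum. Otherwise,
$\lambda_1=-\infty$. The points $P+\lambda_ne$ form the $n$-th {\em level
surface}. It bounds the region of momenta in which $K_N$ is negative definite
on some $n$-dimensional subspace.

We write $K=K_1(P)$ for proper time. By (\ref{Line}), the proper-time
Hamiltonian at $P+ue$ is $K-uQ(N)$. Its $n$-th level surface therefore crosses
the same line at
\begin{equation} \label{lambdatilde}
 \tilde{\lambda}_n=\inf_{E\subset{\cal D},\;\dim E=n}\;\max_{0\neq\psi\in E}
 \frac{\langle\psi,K\psi\rangle}{\langle\psi,Q(N)\psi\rangle}\,.
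\end{equation}
The difference
\begin{equation}
 \delta_n=\tilde{\lambda}_n-\lambda_n
\end{equation}
compares two predictions for the same Dirac observable. For $t_a$, it is the
difference in the $n$-th allowed value of $\mu$ at fixed $\Lambda-\mu$ and $p$.
For $t_b$, the fixed quantities are $\Lambda$ and $p-\mu$.

We call an ordering {\em covariant} for a set of clocks if their level surfaces
agree. This is a weak requirement. It does not ask that wave functions or
evolving expectation values agree, and it does not refer to a particular way of
changing clocks. A unitary transformation that identifies $\Lambda$, $\mu$ and
$p$ in two theories cannot change their allowed values.

\subsection{Unimodular and scalar time}
\label{s:Old}

The familiar orderings are of the differential form
\begin{equation} \label{Diff}
 Q(g(V)H^2)=\hat{H}g\hat{H}+\hbar^2\omega[g]\,,
\end{equation}
where the real function $\omega[g]$ is linear in $g$. For instance,
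$\omega[g]=-g''/4$ for Weyl ordering and $-g''/3$ for Born--Jordan ordering.
With $m=1/N$, the product rule gives
\begin{equation}
 \sqrt{m}\,\hat{H}V\hat{H}\sqrt{m}=\hat{H}mV\hat{H}
 -\hbar^2\left(\frac{1}{2}(Vm')'-\frac{Vm'^2}{4m}\right)\,.
\end{equation}
Therefore, $K_N=\sqrt{m}\,(K+\hbar^2W_m)\sqrt{m}$ with
\begin{equation} \label{W}
 mW_m=\omega[mV]-m\,\omega[V]+\frac{1}{2}(Vm')'-\frac{Vm'^2}{4m}\,.
\end{equation}
Multiplication by $\sqrt{m}$ maps ${\cal D}$ onto itself. Substituting it in
(\ref{lambda}), we see that $\lambda_n$ is given by (\ref{lambdatilde}) with
$K+\hbar^2W_m$ in place of $K$.

No term of first order in $\hbar$ appears. The terms found in \cite{BH} are
accounted for by a rescaling of the wave function. For example,
\begin{equation}
 \hat{V}\hat{H}^2=\hat{H}\hat{V}\hat{H}-i\hbar\hat{H}
 =\hat{V}^{1/2}\left(\hat{H}\hat{V}\hat{H}+\frac{\hbar^2}{4\hat{V}}\right)
 \hat{V}^{-1/2}\,.
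\end{equation}
For Weyl ordering, (\ref{W}) reduces to
\begin{equation} \label{WWeyl}
 W_m=\frac{V}{4}(\log m)''\,,
\end{equation}
which equals $1/(4V)$ for $T$ and $-1/(4V)$ for $q$. The remaining effect is a
shift of $p$ by $\mp\hbar^2/4$.

This shift can be removed as well. Suppose that the reciprocal rates $m_j$ of
a set of clocks are linearly independent, and let $\hat{h}$ be a symmetric
quantization of $VH^2$. We are then free to define a linear map by
\begin{equation} \label{Sandwich}
 Q(m_jVH^2)=\sqrt{m_j}\,\hat{h}\,\sqrt{m_j}\,.
\end{equation}
All the clocks now have the level surfaces of $\hat{h}-\Lambda V-\mu-p/V$. The
construction applies to any two clocks with non-proportional rates, and to the
triple $(T,\tau,q)$. It is the familiar remedy of letting the constraint
operator transform covariantly under rescalings of the lapse
\cite{Misner,Halliwell}.

\subsection{Two new times}

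For $t_a$ and $t_b$ we do not have this freedom. Writing $K_i=K_{N_i}(P)$,
linearity and (\ref{Partition}) imply
\begin{equation} \label{Add}
 K_a+K_b=K\,.
\end{equation}
The first three terms on the right of (\ref{W}) are linear in $m$, and their sum
vanishes for $m=1$. With $W_i=W_{s_i}$, we obtain
\begin{equation} \label{IMS}
 s_aW_a+s_bW_b=-\frac{V}{4}\left(\frac{s_a'^2}{s_a}+\frac{s_b'^2}{s_b}\right)
 =-\frac{1}{4(1+V)^2}
\end{equation}
for every $\omega$ and all $P$. Up to its sign, the right-hand side is the
error term of the IMS localization formula \cite{CFKS}.

Thus $W_a$ and $W_b$ cannot both vanish. This observation does not yet settle
the question, because different potentials may have equal levels and a general
ordering need not be of the form (\ref{Diff}). We now work directly with the
levels.

\section{Spectral structure}

We fix $P$ and make one assumption about the proper-time theory:
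\begin{quote}
(A) $K$ is bounded below. The negative spectrum of its Friedrichs extension
consists of $k\geq1$ eigenvalues, counted with multiplicity, and there is no
spectrum in an interval $(-\gamma,\gamma)$ with $\gamma>0$.
\end{quote}
In other words, $P$ lies between two discrete levels. Let $\Pi$ be the
projection on the negative eigenspaces, $\Pi^{\perp}=1-\Pi$, and
$K_-=-K\Pi\geq\gamma\Pi$. Nothing is assumed about $K_a$ and $K_b$ beyond
(\ref{Add}).

It will be useful to relax the condition $Q(f(V))=f(\hat{V})$. We need only
that $Q(1)=1$ and that the $Q(N_i)$ have positive self-adjoint extensions whose
inverses $S_i$ satisfy
\begin{equation} \label{S}
 S_a+S_b\leq 1\,.
\end{equation}
For an ordering, $S_i=s_i$ and equality holds. We will bound the total
discrepancy
\begin{equation}
 M_k=\sum_{n=1}^k\left(\delta_n^a+\delta_n^b\right)\,,
\end{equation}
where superscripts indicate the clock. The Hilbert--Schmidt norm is denoted by
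$\|\cdot\|_2$.

\subsection{Levels of the new times}

Let $E\subset{\cal D}$ have dimension $k$. By (\ref{lambda}), the $n$-th
eigenvalue of the compression of $K_i$ to $E$ is at least $\lambda_n^i$. Taking
traces over $E$ and using (\ref{Add}), we have
\begin{equation}
 \sum_{n=1}^k(\lambda_n^a+\lambda_n^b)\leq \Tr_EK_a+\Tr_EK_b=\Tr_EK\,.
\end{equation}
Since ${\cal D}$ is a form core of the Friedrichs extension, we can choose $E$
such that $\Tr_EK$ is arbitrarily close to $-\Tr K_-$. This gives Ky Fan's
inequality
\begin{equation} \label{Upper}
 \sum_{n=1}^k(\lambda_n^a+\lambda_n^b)\leq-\Tr K_-\,.
\end{equation}
Enlarging the domain in (\ref{lambda}) can only lower the $\lambda_n^i$.
Therefore, (\ref{Upper}) also holds for all other self-adjoint extensions of
$K_a$ and $K_b$.

\subsection{Levels of proper time}

As quadratic forms, $K\geq B$ with the bounded operator
$B=-K_-+\gamma\Pi^{\perp}$. In (\ref{lambdatilde}), we write
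$\psi=S_i^{1/2}\chi$, so that the denominator is $\|\chi\|^2$. It follows that
$\tilde{\lambda}_n^i$ is at least the $n$-th min-max value of
\begin{equation}
 B_i=S_i^{1/2}BS_i^{1/2}\geq -S_i^{1/2}K_-S_i^{1/2}\,.
\end{equation}
The operator on the right has rank at most $k$. So does, therefore, the
projection $R_i$ on the negative spectral subspace of $B_i$, and
\begin{equation}
 \sum_{n=1}^k\tilde{\lambda}_n^i\geq\Tr(R_iB_i)\,.
\end{equation}

We introduce the finite-rank operators
\begin{equation}
 X_i=\Pi S_i^{1/2}R_i^{\perp}\,,\qquad Z_i=R_iS_i^{1/2}\Pi^{\perp}\,.
\end{equation}
Using $R_i=1-R_i^{\perp}$ and $K_-\geq\gamma\Pi$, we obtain
\begin{eqnarray}
 \Tr(R_iB_i)&=&-\Tr(S_iK_-)
 +\Tr\left(R_i^{\perp}S_i^{1/2}K_-S_i^{1/2}R_i^{\perp}\right)
 +\gamma\|Z_i\|_2^2\nonumber\\
 &\geq&-\Tr(S_iK_-)+\gamma\left(\|X_i\|_2^2+\|Z_i\|_2^2\right)\,.
 \label{RB}
\end{eqnarray}

In order to eliminate the unknown projections $R_i$, we insert
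$1=R_i^{\perp}+R_i$ between the two factors of $S_i=S_i^{1/2}S_i^{1/2}$:
\begin{equation} \label{Off}
 \Pi(S_a-S_b)\Pi^{\perp}=
 \left(X_aS_a^{1/2}-X_bS_b^{1/2}\right)\Pi^{\perp}
 +\Pi\left(S_a^{1/2}Z_a-S_b^{1/2}Z_b\right)\,.
\end{equation}
By (\ref{S}), the row $(S_a^{1/2},-S_b^{1/2})$ and its adjoint are
contractions. The Hilbert--Schmidt norm of (\ref{Off}) is therefore at most
$\xi+\zeta$, where $\xi^2=\|X_a\|_2^2+\|X_b\|_2^2$ and
$\zeta^2=\|Z_a\|_2^2+\|Z_b\|_2^2$. We add (\ref{RB}) for the two clocks, use
$\xi^2+\zeta^2\geq\frac{1}{2}(\xi+\zeta)^2$, and subtract (\ref{Upper}). We have
then proved:
\begin{quote}
{\em Every linear quantization that satisfies {\rm (A)} and {\rm (\ref{S})}
obeys}
\begin{equation} \label{Main}
 M_k\geq\Tr\left(K_-(1-S_a-S_b)\right)
 +\frac{\gamma}{2}\left\|\Pi(S_a-S_b)\Pi^{\perp}\right\|_2^2\,.
\end{equation}
\end{quote}

For an ordering, the first term vanishes and the result reads
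\begin{equation} \label{MainOrd}
 M_k\geq\gamma\left\|[\Pi,s_a(\hat{V})]\right\|_2^2\,.
\end{equation}
If $k=1$, the right-hand side is $2\gamma(\Delta s_a)^2$, with the fluctuation
of $s_a$ in the lowest state. For $P$ halfway between the first two levels,
$2\gamma$ is their spacing.

\subsection{Consequences for covariance}
\label{s:Class}

If the commutator in (\ref{MainOrd}) were zero, the range of $\Pi$ would be a
finite-dimensional invariant subspace of $s_a(\hat{V})$ and would contain an
eigenvector. Multiplication by $1/(1+V)$ has no eigenvectors in
$L^2(\mathbb{R}_+)$. Hence $M_k>0$, and no ordering that satisfies (A) is
covariant for $\tau$, $t_a$ and $t_b$. For $k=1$, one of the two new clocks
allows momenta that lie below all levels of the proper-time theory.

The argument extends to any three clocks with pairwise non-proportional rates
whose reciprocals are linearly dependent. The coefficients of the linear
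relation are non-zero and do not all have the same sign. After relabeling the
clocks and multiplying them by positive constants, we have
$1/N_0=1/N_a+1/N_b$. The derivation then applies with $K=Q(C/N_0)$ and
$s_i=N_0/N_i$. The function $s_a$ is rational and not constant, and again has
no eigenvectors. Together with (\ref{Sandwich}), we obtain a classification:
\begin{quote}
{\em Consider three clocks of the model with pairwise non-proportional rates.
If their reciprocal rates are linearly independent, a covariant ordering exists.
If they are dependent, no ordering is covariant, provided only that the
Hamiltonian $Q(C/N_0)$ satisfies {\rm (A)} at some $P$.}
\end{quote}

The proof of (\ref{Main}) did not use the form of the kinetic term or the
dimension of configuration space. We give three further applications.

\paragraph{Loop quantization.}
Let the volume take the values $V_1,2V_1,\ldots$, and let ${\cal D}$ consist of
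finite sequences. Suppose that the gravitational term is a non-negative
three-term difference operator with non-zero off-diagonal coefficients, as in
\cite{APS}. For $\Lambda<0$ we have $K\geq|\Lambda|V-|\mu|-|p|/V_1$, and the
spectrum is discrete. Condition (A) then holds at $\mu=0$ for all sufficiently
large $p=p_{\phi}^2$ off the level surfaces. These momenta describe the matter
content of \cite{BH}, with a real scalar field and no dust.

Now $s_a$ does have eigenvectors, but its spectrum is simple. If it commuted
with $\Pi$, the range of $\Pi$ would be spanned by finitely many lattice states,
and $K$ would have an eigenvector of finite support. The difference equation at
the first site beyond the support excludes this possibility. Therefore, $M_k>0$.

\paragraph{Other matter.}
A closed universe with a string gas, dust and radiation has the constraint
\begin{equation}
 VH^2+(\sigma_0-\sigma)V^{1/3}-\mu-\rho V^{-1/3}=0\,,
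\end{equation}
where the constant $\sigma_0>0$ represents curvature. The rates $1+V^{\pm1/3}$
again obey (\ref{Partition}). In the variable $x=2\sqrt{V}$, the operator
$\hat{H}\hat{V}\hat{H}$ is $-\hbar^2$ times the radial Laplacian in the plane.
For $\sigma<\sigma_0$, the potential grows like $x^{2/3}$ and has only an
$x^{-2/3}$ singularity, so that $K$ is bounded below with discrete spectrum.
Thus $M_k>0$ in a Wheeler--DeWitt model in which all energy densities can be
positive.

\paragraph{Coherent states.}
Affine coherent-state quantization \cite{Affine} gives $Q(V)=\hat{V}$ and
$Q(1/V)=\beta/\hat{V}$ with $\beta>1$, after a choice of normalization. Then
\begin{equation}
 1-S_a-S_b=\frac{(\beta-1)V}{(1+V)(\beta+V)}>0\,.
\end{equation}
Inequality (\ref{Main}) applies whenever (A) holds, and its first term is now
strictly positive.

\subsection{Cosmological model}

We now compute an explicit bound for (\ref{C}). For proper time we take
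\begin{equation} \label{Standard}
 Q(VH^2)=\hat{H}\hat{V}\hat{H}+\frac{c\hbar^2}{\hat{V}}
\end{equation}
with a real constant $c$. This form includes all symmetrized products of two
factors of $\hat{H}$ with powers of $\hat{V}$. The operator $Q(s_aVH^2)$
remains completely arbitrary.

Let $\Lambda=-\kappa^2$ and $c\hbar^2-p=L^2$ with $\kappa,L>0$, so that
\begin{equation}
 K=\hat{H}V\hat{H}+\kappa^2V+\frac{L^2}{V}-\mu\,.
\end{equation}
For $p<0$, the classical volume oscillates between two positive turning points.
No clock reaches a singularity or infinite volume, and the mechanism of
\cite{GM1,GM2} plays no role. The eigenfunctions of $K$ are
$V^{L/\hbar}e^{-\kappa V/\hbar}$ times generalized Laguerre polynomials in
$2\kappa V/\hbar$, with eigenvalues
\begin{equation} \label{Spectrum}
 2\kappa(L+y_n)-\mu\,,\qquad y_n=\hbar\left(n-\tfrac{1}{2}\right)\,,\quad
 n=1,2,\ldots
\end{equation}
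We place $P$ halfway between the levels $k$ and $k+1$ by choosing
\begin{equation} \label{Midway}
 \mu=2\kappa(L+Y)\,,\qquad Y=k\hbar\,.
\end{equation}
Then (A) holds with $\gamma=\kappa\hbar$. The mean of the two turning points is
$\bar{V}=\mu/(2\kappa^2)$.

Moving to $P-ue_a$ replaces $(\kappa^2,\mu)$ with $(\kappa^2+u,\mu-u)$. Moving
to $P-ue_b$ replaces $(L^2,\mu)$ with $(L^2+u,\mu-u)$. From (\ref{Spectrum}) we
therefore have $\tilde{\lambda}_n^i=-u_i(y_n)$ for $n\leq k$, where
\begin{equation} \label{ueq}
 \mu-u_a=2\sqrt{\kappa^2+u_a}\,(L+y)\,,\qquad
 \mu-u_b=2\kappa\left(\sqrt{L^2+u_b}+y\right)\,.
\end{equation}
With $z=L+y$, the solutions are
\begin{eqnarray}
 u_a(y)&=&\mu+2z^2-2z\sqrt{z^2+\mu+\kappa^2}\,,\\
 u_b(y)&=&\mu+2\kappa^2-2\kappa y-2\kappa\sqrt{\kappa^2+L^2+\mu-2\kappa y}\,.
\end{eqnarray}
The negative eigenvalues of $K$ are $-u_0(y_n)$ with $u_0(y)=2\kappa(Y-y)$. All
three functions decrease on $[0,Y]$ and vanish at $Y$. Setting
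$F=u_a+u_b-u_0$, we obtain from (\ref{Upper}) that
\begin{equation} \label{MF}
 M_k\geq-\sum_{n=1}^kF(y_n)\,.
\end{equation}

The integral corresponding to this sum is zero. To see this, consider the
function $G=VH^2+\kappa^2V+L^2/V-\mu$. The region $G<0$ in the $(V,H)$-plane has
the area
\begin{equation}
 2\int\sqrt{-\kappa^2+\mu/V-L^2/V^2}\,{\rm d}V
 =2\pi\left(\frac{\mu}{2\kappa}-L\right)\,,
\end{equation}
where we integrate between the turning points. Apply this formula to $G+uN_i$.
By (\ref{ueq}), the region $s_iG<-u_i(y)$ has the area $2\pi y$, and therefore
\begin{equation}
 2\pi\int_0^Yu_i(y)\,{\rm d}y=\int_{G<0}s_i|G|\,{\rm d}V{\rm d}H\,.
\end{equation}
The same equation holds for $u_0$ with $s_0=1$. By (\ref{Partition}),
\begin{equation} \label{IntF}
 \int_0^YF(y)\,{\rm d}y=0\,.
\end{equation}

The sum differs from the integral because $F$ is strictly convex. With
$r=z/\sqrt{z^2+\mu+\kappa^2}$, we have
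\begin{equation}
 u_a''=2(1-r)^2(2+r)\,,\qquad
 u_b''=\frac{2\kappa^3}{(\kappa^2+L^2+\mu-2\kappa y)^{3/2}}\,.
\end{equation}
On $[0,Y]$, we use $L\leq z\leq\kappa\bar{V}$ and $\mu=2\kappa^2\bar{V}$. They
imply $r\leq\bar{V}/(1+\bar{V})$ and
$\kappa^2+L^2+\mu-2\kappa y\leq\kappa^2(1+\bar{V})^2$. Since $(1-r)^2(2+r)$
decreases on $[0,1]$,
\begin{equation}
 F''\geq\frac{2(2+3\bar{V})}{(1+\bar{V})^3}+\frac{2}{(1+\bar{V})^3}
 =\frac{6}{(1+\bar{V})^2}\,.
\end{equation}
Taylor's theorem then gives
\begin{equation}
 \int_{y_n-\hbar/2}^{y_n+\hbar/2}F(y)\,{\rm d}y\geq
 \hbar F(y_n)+\frac{\hbar^3}{4(1+\bar{V})^2}\,.
\end{equation}
We sum over $n\leq k$ and use (\ref{MF}) and (\ref{IntF}), with the following
result:
\begin{quote}
{\em For every ordering that satisfies {\rm (\ref{Standard})}, all
$\hbar,\kappa,L>0$, all $k\geq1$, and $\mu$ as in {\rm (\ref{Midway})},}
\begin{equation} \label{Explicit}
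 \frac{1}{k}\sum_{n=1}^k\left(\delta_n^a+\delta_n^b\right)\geq
 \frac{\hbar^2}{4(1+\bar{V})^2}\,.
\end{equation}
\end{quote}
The bound includes macroscopic universes, for which $k\hbar$ is fixed as
$\hbar\to0$. It reproduces the local term (\ref{IMS}), although no locality was
assumed for $K_a$ and $K_b$.

\subsection{Weyl ordering}

It remains to show that (\ref{Explicit}) cannot be improved. Weyl ordering has
$c=0$, and (\ref{WWeyl}) gives
\begin{equation}
 s_aW_a=\frac{V}{4(1+V)^3}\,,\qquad s_bW_b=-\frac{1+2V}{4(1+V)^3}\,.
\end{equation}
Both functions are bounded by $1/4$ in absolute value. Because
$K_i=\sqrt{s_i}K\sqrt{s_i}+\hbar^2s_iW_i$, the min-max principle implies
\begin{equation}
 |\delta_n^i|\leq\frac{\hbar^2}{4}
\end{equation}
for all $n$. The order $\hbar^2$ in (\ref{Explicit}) is therefore the correct
one for any number of levels.

For the constant, we fix $k$, $\kappa$ and $L$ and let $\hbar\to0$, so that
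$\bar{V}=V_*+O(\hbar)$ with $V_*=L/\kappa$. The functions $W_i$ are smooth, of
order at most $1/V$ at zero, and bounded at infinity. For a sufficiently large
constant $D$, they obey
\begin{equation}
 W_i(V)\geq\ell_i(V):=W_i(V_*)+W_i'(V_*)(V-V_*)-D\frac{(V-V_*)^2}{V}
\end{equation}
for all $V>0$. We can write $\ell_i=f_i\cdot(V,1,1/V)$ with a constant vector
$f_i$. Hence $K+\hbar^2W_i$ is bounded from below by the proper-time Hamiltonian
at $P-\hbar^2f_i$. By Sec.~\ref{s:Old} and (\ref{Spectrum}), $\lambda_n^i$ is
at least the solution $u$ of
\begin{equation}
 \Phi_n(P-\hbar^2f_i+ue_i)=0\,,\qquad
 \Phi_n(\Lambda,\mu,p)=2\sqrt{-\Lambda}\left(\sqrt{-p}+y_n\right)-\mu\,.
\end{equation}
Without the term $\hbar^2f_i$, the solution is $\tilde{\lambda}_n^i=O(\hbar)$.
Within a distance of order $\hbar$ from $P$, the gradient of $\Phi_n$ is
$-(V_*,1,1/V_*)+O(\hbar)$. The implicit function theorem gives
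$u=\tilde{\lambda}_n^i+\hbar^2\ell_i(V_*)/N_i(V_*)+O(\hbar^3)$, and thus
\begin{equation}
 \delta_n^i\leq-\hbar^2s_i(V_*)W_i(V_*)+O(\hbar^3)\,.
\end{equation}
Combining this estimate with (\ref{IMS}) and (\ref{Explicit}), we find
\begin{equation} \label{Sharp}
 \frac{M_k}{k}=\frac{\hbar^2}{4(1+\bar{V})^2}+O(\hbar^3)
\end{equation}
for Weyl ordering. No ordering of the class (\ref{Standard}) does better at
leading order.

The same example shows that the constant in (\ref{MainOrd}) is optimal. In the
lowest state, $V$ has a gamma distribution with mean $V_*+O(\hbar)$ and variance
$\hbar(2L+\hbar)/(4\kappa^2)$. Therefore,
$2\gamma(\Delta s_a)^2=\hbar^2V_*/(1+V_*)^4+o(\hbar^2)$. At $V_*=1$, this value
and (\ref{Sharp}) with $k=1$ are both $\hbar^2/16$ to leading order.

\section{Discussion}

Factor ordering does break time reparameterization invariance in deparameterized
quantum cosmology, as argued in \cite{BH}, but the effect on spectra has a
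different origin and a different size. The first-order terms amount to
rescalings of the wave function, and the three original times can be given the
same levels. The obstruction appears when the Hamiltonian of one clock is the
sum of those of two others. It then changes the allowed values of Dirac
observables. In the solvable sector, its smallest possible size is of order
$\hbar^2$, beyond the reach of effective equations truncated at second-order
moments.

The essential assumption is that a sum of Hamiltonians is quantized by the sum
of their quantizations. One can restore equal levels for all clocks by imposing
(\ref{Sandwich}) for every lapse, but the rule is then no longer additive.
Constructions that fix one constraint operator and multiply it by functions of
the volume are of this kind and are not affected by our result. They must,
however, depart from every linear rule for at least one of the reduced
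Hamiltonians. The inequalities (\ref{Main}) and (\ref{Explicit}) measure the
cost of keeping additivity instead.

Our comparison requires isolated levels at the bottom of the spectrum. It does
not cover universes that expand forever, or the Wheeler--DeWitt model
(\ref{C}) with $p>c\hbar^2$, in which $K$ is unbounded below. A real scalar
field with large momentum is covered by the lattice model, for which we have
proved (\ref{MainOrd}) and its strict positivity but no explicit constant. In
the remaining cases, (\ref{IMS}) still shows that the three wave equations
differ for every differential ordering. A statement for arbitrary orderings
would have to use scattering data in place of levels, and we have not derived
one.

\end{document}
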